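\documentclass[12pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Outdiag}{\operatorname{Outdiag}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\hS}{\widehat\Sigma}
\newcommand{\oG}{\overline G}
\newtheorem{thm}{Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[lem]{Definition}
\newtheorem{tab}{Table}

\begin{document}

\begin{center}
{\bf\Large Cocliques of maximal size in the prime graph\\[1mm] of an arbitrary finite group}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Vasil'ev and Vdovin found the cocliques of maximal size in the prime graphs of finite simple groups. We find them for every finite group whose prime graph has a coclique of size at least $5$. Each such coclique comes from one simple composition factor and contains at most one exceptional prime, which is the order of a field or graph-field automorphism. In particular, it contains no prime divisor of the order of the solvable radical. The bound $5$ is sharp. The same description holds for cocliques of size $4$, with exceptions arising only from the Suzuki groups and possibly the Monster.
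\end{abstract}

For a finite group $G$, write $\pi(G)$ for the set of primes dividing $|G|$ and $\omega(G)$ for the set of element orders. The \emph{prime graph} $GK(G)$ has vertex set $\pi(G)$, and distinct primes $r,s$ are \emph{adjacent} when $rs\in\omega(G)$. A \emph{coclique} is a set of pairwise non-adjacent vertices. The largest size of a coclique is denoted by $t(G)$, and the largest size of a coclique containing $r$ by $t(r,G)$.

Vasil'ev and Vdovin gave an adjacency criterion for simple groups in \cite{VV1} and listed all their cocliques of maximal size in \cite{VV2}. Less is known for other groups. Solvable groups have $t(G)\le2$ \cite{Luc}. By a theorem of Vasil'ev \cite{Vas}, if $t(G)\ge3$ and $t(2,G)\ge2$, then $G$ has a unique nonabelian composition factor $S$, and at most one prime in a coclique of size at least $3$ divides $|G|/|S|$. Gorshkov and Staroletov \cite{GS} use the same argument without a condition on the prime $2$. These results do not say when the exceptional prime is present. That question has been studied for outer automorphisms in \cite{GV}, for the prime $2$ in almost simple groups in \cite{GKY}, and for particular composition factors in papers such as \cite{EKPS,LP}.

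Our goal is to answer it for all finite groups, and thereby to remove the hypothesis of simplicity from the main theorem of \cite{VV2}. We name automorphisms as in \cite[Definition 2.5.13]{GLS} and write $M$ for the Monster.

\begin{thm}\label{t1}
Let $G$ be a finite group and $\rho\subseteq\pi(G)$ with $|\rho|\ge4$. Then $\rho$ is a coclique of $GK(G)$ if and only if there is $K\trianglelefteq G$ such that $\oG=G/K$ is almost simple with socle $S$, the set $\rho\cap\pi(S)$ is a coclique of $GK(S)$, and one of the following holds.
\begin{itemize}
\item[\rm(a)] No prime in $\rho$ divides $|G|/|S|$.
\item[\rm(b)] Exactly one prime $r\in\rho$ divides $|G|/|S|$, and $r$ does not divide $|K|$. The group $S$ is of Lie type, the Sylow $r$-subgroups of $\oG/S$ are cyclic, $\oG$ contains a field or graph-field automorphism $\alpha$ of order $r$, and no prime in $\rho\setminus\{r\}$ divides $|C_S(\alpha)|$.
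\item[\rm(c)] $|\rho|=4$ and exactly one prime $r\in\rho$ divides $|G|/|S|$. The group $K$ is $r$-solvable, and the elements of $G$ with order in $\rho\setminus\{r\}$ are fixed-point-free on every chief $r$-factor of $G$ below $K$. Moreover, either $S={}^2B_2(q)$ and $r=2$, or $S=M$, $r\in\{3,5,7,11,13\}$ and $\rho\setminus\{r\}=\{47,59,71\}$.
\end{itemize}
\end{thm}

For $K$ and $S$ as above, put $\pi^0(K)=\pi(S)\setminus\pi(|G|/|S|)$. Call a prime $r$ \emph{admissible} for $K$ if $r\nmid|K|$, the Sylow $r$-subgroups of $\oG/S$ are cyclic, and $\oG$ contains a field or graph-field automorphism $\alpha$ of order $r$. In this case put
$$\pi^r(K)=\{s\in\pi^0(K)\mid s\nmid|C_S(\alpha)|,\ rs\notin\omega(S)\}.$$
For $\pi\subseteq\pi(S)$, let $\Theta(S,\pi)$ be the set of the largest cocliques of $GK(S)$ contained in $\pi$, and let $t(S,\pi)$ be their size. Both are given explicitly in Proposition \ref{induced}.

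\begin{thm}\label{t2}
Let $G$ be a finite group. Suppose that $t(G)\ge5$, or that $t(G)=4$ and no composition factor of $G$ is ${}^2B_2(q)$ or $M$. Then
$$t(G)=\max\{\,t(S,\pi^0(K)),\ 1+t(S,\pi^r(K))\,\},$$
where $K$ runs over the normal subgroups with almost simple quotient and $r$ over the primes admissible for $K$. The cocliques of maximal size in $GK(G)$ are exactly the sets of size $t(G)$ of the form $\theta\in\Theta(S,\pi^0(K))$, or $\theta\cup\{r\}$ with $\theta\in\Theta(S,\pi^r(K))$.
\end{thm}

\begin{cor}
If a prime $r$ divides the order of the solvable radical of a finite group $G$, then $t(r,G)\le4$. Equality is possible only in case {\rm(c)} of Theorem~{\rm\ref{t1}}.
\end{cor}

The bounds are sharp. Nontrivial elements of odd order in ${}^2B_2(q)$ are fixed-point-free on the natural module $V$, so $t(2,V\rtimes{}^2B_2(q))=4$. We have not decided whether the Monster really occurs in (c). For cocliques of size $3$ we prove only the reduction in Proposition \ref{reduction}. The proofs use the classification of finite simple groups.

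\section{Preliminary results}

The following lemma is due to Vasil'ev \cite[Lemma 1.1]{Vas}.

\begin{lem}\label{three}
Let $1\le A\le B\le G$ be a normal series. Three distinct primes dividing $|A|$, $|B/A|$ and $|G/B|$ respectively do not form a coclique.
\end{lem}

\begin{proof}
Two applications of the Frattini argument give a solvable subgroup of order divisible by all three primes. Now apply \cite{Luc}.
\end{proof}

The first part of the next proof follows the argument of \cite{Vas,GS}.

\begin{prop}\label{reduction}
Let $\rho\subseteq\pi(G)$ with $|\rho|\ge3$. Then $\rho$ is a coclique if and only if there is $K\trianglelefteq G$ such that $\oG=G/K$ is almost simple with socle $S$, the set $\rho\cap\pi(S)$ is a coclique of $GK(S)$, at most one prime in $\rho$ divides $|G|/|S|$, and the following holds if there is such a prime $r$, where $\sigma=\rho\setminus\{r\}$.
\begin{itemize}
\item[\rm(i)] If $y\in\oG\setminus S$ has order $r$, then no prime in $\sigma$ divides $|C_S(y)|$.
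\item[\rm(ii)] $K$ is $r$-solvable, and the elements with order in $\sigma$ are fixed-point-free on every chief $r$-factor of $G$ below $K$.
\end{itemize}
The ``if'' part holds for $\rho$ of any size.
\end{prop}

\begin{proof}
Let $\rho$ be a coclique. By Lemma \ref{three}, some chief factor $S$ has order divisible by two primes in $\rho$. As they are non-adjacent, $S$ is nonabelian simple. Put $K=C_G(S)$ and take a chief series through $K$ and the preimage $H$ of the socle of $G/K$.

Suppose another factor $A/B$ of this series has order divisible by two primes in $\rho$. It is nonabelian simple, so it lies below $K$ by Schreier's conjecture. As $\Out(A/B)$ is solvable, $C_G(A/B)$ covers $H/K$. Then a prime in $\rho\cap\pi(S)$ is adjacent to one in $\rho\cap\pi(A/B)$, a contradiction. So every factor other than $S$ involves at most one prime in $\rho$. If two primes in $\rho$ divided $|G|/|S|$, then together with a third prime in $\rho$ they would divide the orders of three different factors, against Lemma \ref{three}.

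Let $r\in\rho$ divide $|G|/|S|$. Condition (i) is clear. The elements with order in $\sigma$ act coprimely on $K$, so none of them centralizes an element of order $r$ in a chief factor below $K$. It remains to exclude a nonabelian factor $T^k$ below $K$ with $r\in\pi(T)$. An element with order in $\sigma$ normalizes each copy of $T$, since otherwise it centralizes a diagonal copy. The subgroup generated by all such elements is perfect, because $G$ has no abelian composition factor with order in $\sigma$. Hence it induces inner automorphisms on $T$. As $|T|$ is prime to $\sigma$, it centralizes $T$, a contradiction.

Conversely, assume the conditions. Primes not dividing $|G|/|S|$ are adjacent in $GK(G)$ only if they are adjacent in $GK(S)$. Let $x,y$ be commuting elements of orders $s\in\sigma$ and $r$. The image of $x$ in $\oG$ is a nontrivial element of $S$. The image of $y$ is not a nontrivial element of $S$, since $\rho\cap\pi(S)$ is a coclique, and it does not lie outside $S$ by (i). So $y\in K$, and $x$ fixes a nontrivial element of a chief $r$-factor, against (ii).
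\end{proof}

We need two facts from representation theory.

\begin{lem}[{Hall--Higman--Shult, see \cite[(36.2)]{Asch}}]\label{HH}
Let $r,s,t$ be distinct primes. Let $x$ of order $s$ act nontrivially on a $t$-group $T$, and let $T\langle x\rangle$ act faithfully on a space $W$ of characteristic $r$. If $t=2$ and $s$ is a Fermat prime, assume that $T$ is abelian. Then $C_W(x)\ne0$.
\end{lem}

\begin{lem}[\cite{Pre}]\label{premet}
Consider a simply connected simple algebraic group in characteristic $p$, where $p>3$ or all roots have the same length. The weights of the irreducible module with restricted highest weight $\lambda$ are the Weyl group conjugates of the dominant weights $\mu\le\lambda$.
\end{lem}

Let $S$ be of Lie type over a field of order $q$ and characteristic $p$, and not a Suzuki or Ree group. The \emph{index} of an odd prime $s\ne p$ is the multiplicative order of $q$ modulo $s$. Distinct primes of the same index are adjacent \cite{VV2}. Call an index $i$ \emph{simple} if the $i$th cyclotomic polynomial divides the order polynomial of $S$ exactly once. If the Sylow $s$-subgroups of $S$ are cyclic, then the index of $s$ is simple \cite[Theorem 4.10.2]{GLS}. The order formulas show that
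\begin{equation}\label{pow2}
\text{at most one power of $2$ is a simple index, apart from $2$ for $A_1$ and $2n$ for ${}^2D_n$.}
\end{equation}

\begin{lem}\label{fermat}
Let $S$ be a nonabelian simple group, and let $\sigma$ be a coclique of at least three odd primes for which the Sylow subgroups of $S$ are cyclic. Then $\sigma$ contains a prime that is not a Fermat prime.
\end{lem}

\begin{proof}
Suppose all primes in $\sigma$ are Fermat primes. For $S=Alt_n$ they lie in $(n/2,n]$, which is impossible. For sporadic $S$ they are $3,5,17$. But only $J_1$ has cyclic Sylow $3$-subgroups, and $17\notin\pi(J_1)$. No Fermat prime greater than $5$ divides the order of a Suzuki, Ree or Tits group.

Consider the other groups of Lie type. If $p\in\sigma$, then $S=A_1(p)$ with $p-1$ a power of $2$, so $|\sigma|\le2$. Otherwise the indices of the primes in $\sigma$ are distinct powers of $2$, and \eqref{pow2} gives $|\sigma|\le2$.
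\end{proof}

In Sections \ref{sporalt} and \ref{lie} we work under the following hypothesis.

\begin{itemize}
\item[$(*)$] $X$ is a quasisimple group, $S=X/Z(X)$, and $W$ is a faithful irreducible $X$-module over an algebraically closed field of characteristic $r>0$. The set $\sigma\subseteq\pi(S)$ consists of at least three odd primes that do not divide $r|Z(X)|$ and for which the Sylow subgroups of $S$ are cyclic. The set $(\sigma\cup\{r\})\cap\pi(S)$ is a coclique of $GK(S)$. Every element of $X$ with order in $\sigma$ is fixed-point-free on $W$.
\end{itemize}

An $r'$-element that is fixed-point-free on a module is also fixed-point-free on all its subquotients. We use this without comment.

\begin{df}
For distinct primes $s,t$, write $s\to t$ if an element of order $s$ in $S$ normalizes but does not centralize a $t$-subgroup $T$. If $t=2$ and $s$ is a Fermat prime, we also require $T$ to be abelian and $|Z(X)|$ to be odd.
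\end{df}

Apply Lemma \ref{HH} to the Sylow $t$-subgroup of the preimage of $T$ in $X$. Under $(*)$ this gives
\begin{equation}\label{arrow}
\text{if $s\in\sigma$ and $s\to t$, then $t=r$; in particular, $t\notin\sigma$ and $t$ has no neighbour in $\sigma$.}
\end{equation}

\section{Sporadic and alternating groups}\label{sporalt}

Subgroups, element orders and character values of particular groups are taken from \cite{Atlas,ModAtlas}. The method of comparing Brauer characters on fused classes is the one used in \cite{LP}.

\begin{prop}\label{spor}
Assume $(*)$ with $S$ sporadic or the Tits group. Then $S=M$, $\sigma=\{47,59,71\}$ and $r\in\{3,5,7,11,13\}$.
\end{prop}

\begin{proof}
The groups $M_{11}$, $M_{12}$, $J_2$, $HS$, $McL$, $He$ and ${}^2F_4(2)'$ have at most two odd primes with cyclic Sylow subgroups. For the other groups, Table \ref{tspor} lists these primes, some relations $s\to t$, and some element orders.

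\begin{tab}\label{tspor}{\bf Primes with cyclic Sylow subgroups in sporadic groups}
\begin{center}\footnotesize
\begin{tabular}{|l|l|l|l|}\hline
$S$&Primes&Relations&In $\omega(S)$\\ \hline
$M_{22}$&$5,7,11$&$5\to11$&\\
$M_{23},M_{24}$&$5,7,11,23$&$5\to11$; $7\to2$; $11\to23$&\\
$Co_1$&$11,13,23$&$11\to23$&\\
$Co_2,Co_3$&$7,11,23$&$11\to23$&\\
$Ru$&$7,13,29$&$7\to29$&\\
$J_3$&$5,17,19$&$5\to2$&$10$\\
$Suz$&$7,11,13$&$11\to3$&$21$\\
$HN$&$7,11,19$&$7\to2$&$14$\\
$Fi_{22}$&$7,11,13$&$7\to2$&$14$\\
$Fi_{23}$&$7,11,13,17,23$&$7\to2$; $11\to2$; $13\to3$&$14,22,39$\\ \hline
$J_1$&$3,5,7,11,19$&$3\to7,19$; $5\to11$; $7\to2$&\\
$O'N$&$5,11,19,31$&$5\to11,31$&\\
$Ly$&$7,11,31,37,67$&$7\to2$; $11\to3,67$; $31\to5$&$14$\\
$Th$&$13,19,31$&$31\to2$&\\
$Fi_{24}'$&$11,13,17,23,29$&$11\to2$; $13\to3$; $23\to2$&$22,39$\\
$J_4$&$5,7,23,29,31,37,43$&$5\to11,31$; $7\to29,43$; $23\to2$; $31\to2$&\\
$B$&$11,13,17,19,23,31,47$&$11\to2$; $13\to3$; $23\to2,47$; $31\to2,5$&$22,39$\\
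$M$&$17,19,23,29,31,$&$17\to2$; $23\to2,47$; $29\to59$;&$34$\\
&$41,47,59,71$&$31\to2,5$; $41\to3$&\\ \hline
\end{tabular}
\end{center}
\end{tab}

For the upper part of the table, \eqref{arrow} gives $|\sigma|\le2$. We treat the lower part case by case, always applying \eqref{arrow} first. The simple subgroups used below lift to $X$. Let $\varphi$ be the Brauer character of $W$.

Let $S=J_1$ or $O'N$. Then $11,19\in\sigma$. Restrict $W$ to $J_1$. The subgroups $11{:}10$ and $19{:}6$ force every composition factor to have dimension divisible by $30$. The only such irreducible Brauer characters are reductions of the ordinary characters of degree $120$. These take the value $-1$ on elements of order $11$, which therefore have fixed vectors.

Let $S=Ly$. Then $31\in\sigma$ and $r=5$. An element of order $31$ lies in $G_2(5)$, and every irreducible $5$-modular module of this group has the zero weight by Lemma \ref{premet}.

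Let $S=Th$. Then $13\in\sigma$ and $r=2$. An element of order $13$ lies in $G_2(3)$ and has a fixed vector by \cite[Theorem 1.1]{TZ} (Lemma \ref{TZ} below).

Let $S=Fi_{24}'$. Then $\sigma=\{17,23,29\}$ and $r=2$. Restrict $W$ to $\Omega_{10}^-(2)$. For an element of order $17$ and a suitable $17$th root of unity $\zeta$, the weight $(a_1,\dots,a_5)$ takes the value $\zeta^{a_1+2a_2+4a_3+8a_4}$. This value is $1$ for $0$, for $(0,0,0,0,1)$ and for $\frac12(3,1,1,1,\pm1)$. By Lemma \ref{premet}, every irreducible module except the two half-spin modules has one of these weights. So all composition factors are half-spin modules, which have dimension $16$ and are dual to each other. Hence an element $g$ of order $11$ satisfies $\dim C_W(g)/\dim W=j/16$ for an integer $j$. But the Frobenius subgroup $23{:}11$ shows that this ratio is $1/11$.

Let $S=J_4$. An element of order $37$ lies in $U_3(11)$ and has a fixed vector on every irreducible module of this group. This follows from the character tables if $r\ne11$, and from Lemma \ref{premet} if $r=11$, since the highest weights then lie in the root lattice. So $\sigma\subseteq\{23,29,31,43\}$, whence $r=2$. As $\sigma$ contains $29$ or $43$, the Frobenius subgroup $29{:}7$ or $43{:}7$ shows that $\varphi$ vanishes on elements of order $7$.

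Restrict $\varphi$ to $M_{24}$ if $23\in\sigma$, and to $L_5(2)$ otherwise. For a Brauer character $\psi$ of this subgroup, put $\delta=\psi(3A)-\psi(3B)$ and $\tau=\psi(7A)+\psi(7B)$. Since $J_4$ has one class of elements of order $3$, we have $\delta=\tau=0$ for $\varphi$. The irreducible characters on which an element of order $23$, respectively $31$, is fixed-point-free give the following triples $(\psi(1);\delta,\tau)$:
$$M_{24}:\ (11;3,1),\ (44;-3,-3);\qquad L_5(2):\ (5;3,3),\ (10;0,-1),\ (40;3,-4),\ (40;-3,-4).$$
In each list $\tau\le\delta$, with equality for just one triple, and that triple has $\delta\ne0$. So no nonempty sum of these characters has $\delta=\tau=0$.

Let $S=B$ or $M$. Suppose $19\in\sigma$. Then $r\ne2$ because $38\in\omega(S)$. An element of order $19$ lies in $U_3(8)<Th$, and the character tables of $U_3(8)$ in odd characteristic show that it has a fixed vector. So $19\notin\sigma$. This excludes $B$.

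For $M$, the case $41\in\sigma$ requires $r=3$. Lee and Popiel \cite[Section 3]{LP} prove that an element of order $41$ has a fixed vector on every faithful irreducible $3$-modular module of $M$. Thus $\sigma\subseteq\{29,47,59,71\}$.

Suppose $r\ge17$. The Sylow $r$-subgroups are cyclic or trivial, so the Brauer tree expresses $\varphi$ as a signed sum of distinct ordinary irreducible characters. Let $x$ have order $s\in\sigma$. Since $M$ has $194$ classes and $|C_M(x)|\le94$, column orthogonality gives $|\varphi(x^i)|\le\sqrt{194\cdot94}<136$ for $0<i<s$. Then $\varphi(1)=-\sum_{0<i<s}\varphi(x^i)<70\cdot136$, whereas $\varphi(1)\ge196882$ by \cite{Jan}. So $r\le13$, and $29\notin\sigma$ by \eqref{arrow}. Finally, $r\ne2$ because $94\in\omega(M)$.
\end{proof}

Let $\hS_n$ be the double cover of the symmetric group $\Sigma_n$ generated by a central involution $z$ and elements $t_1,\dots,t_{n-1}$, with $t_i^2=(t_it_{i+1})^3=1$ and $(t_it_j)^2=z$ for $|i-j|\ge2$. We identify a permutation of odd order with its lift of odd order. For the standard facts on linear and spin characters see \cite{JK,Ols}. Much more precise results than the next lemma are known in characteristic $0$ \cite{YS,PVS}.

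\begin{lem}\label{cycle}
Let $r,s\ge7$ be distinct primes and $n\ge s+5$. An $s$-cycle $x$ has a nonzero fixed vector on every nonzero $\hS_n$-module in characteristic $r$.
\end{lem}

\begin{proof}
We may assume that the field is algebraically closed and that $x\in\hS_s$. For $0\le k\le5$, say that an irreducible $\hS_{s+k}$-module has \emph{level} $k$ if $x$ is fixed-point-free on it. The composition factors of its restriction to $\hS_{s+k-1}$ then have level $k-1$. It suffices to show that there is no module of level $5$.

Let $D$ have level $k$. The subgroup $\hS_k$ on the last $k$ points is an $r'$-group that commutes with $x$. Say that a partition $\mu$ of $k$ \emph{occurs} in $D$ if it labels a constituent of the restriction to $\hS_k$. We claim:
\begin{itemize}
\item[$(\dagger)$] if $\mu$ occurs in $D$, then the block of $D$ contains a character whose label is obtained from $\mu$ by adding a rim $s$-hook (an $s$-bar in the spin case).
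\end{itemize}
Let $e_\mu$ be the central idempotent of the group algebra of $\hS_k$ for the characters labelled $\mu$, and let $\varphi$ be the Brauer character of $D$. Then $\sum_{0<i<s}\varphi(x^ie_\mu)=-\dim e_\mu D\ne0$. As $\varphi$ is an integral combination of the ordinary characters in its block, one of them has $\chi(x^ie_\mu)\ne0$ for some $0<i<s$. The Murnaghan--Nakayama rule and orthogonality in $\hS_k$ now give $(\dagger)$. In the spin case $e_\mu$ is supported on the lifts of permutations of odd order, and we use Morris's recursion formula instead.

\textbf{Case 1.} $z$ acts trivially. The multiset of the contents of a partition modulo $r$ is constant on blocks, and a rim $s$-hook contributes a run of $s$ consecutive residues. So if $\mu$ and $\mu'$ both occur in $D$, their multisets differ by the difference of two such runs. If $s\equiv\pm1\pmod r$, two runs differ in at most one residue. Otherwise, when two runs differ in exactly one residue, the two residues concerned are $a$ and $a+s$ for some $a$.

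A module of any level is faithful for the symmetric group, as it is not one-dimensional. At level $2$, both $(2)$ and $(1^2)$ occur, so $s\equiv\pm1$ or $\pm2$. At level $3$, the partition $(2,1)$ occurs. So does $(3)$ or $(1^3)$, because a $3$-cycle has a fixed vector by Lemma \ref{HH} applied to $Alt_4$. Hence $s\equiv\pm1$ or $\pm3$. It follows that $s\equiv\pm1\pmod r$.

Let $D=D^\lambda$ have level $4$, and let $D\otimes\sgn=D^{\lambda'}$. Let $h,h'$ be the numbers of rows of $\lambda,\lambda'$, and let $a$ be the size of the $r$-rim of $\lambda$. By Mullineux's rule \cite{FK}, $h+h'=a$ if $r\mid a$, and $h+h'=a+1$ otherwise. Since $s+4\ge11$, the rim of $\lambda$ has at least $6$ nodes, so $h+h'\ge7$. Replacing $D$ by $D\otimes\sgn$ if necessary, we may assume $h'\ge4$.

The image of a polytabloid in $D^{\lambda'}$ is nonzero and affords the sign character of the column group. Hence $(4)$ occurs in $D$. The cycle $x$ has fixed vectors on $D^{(s+4)}$ and $D^{(s+3,1)}$, so $h\ge3$ or $\lambda_2\ge2$. The same argument for $D^\lambda$ then shows that one of $(2^2)$, $(2,1^2)$, $(1^4)$ occurs in $D$. None of these has the residue $2$ or $3$, while $(4)$ has both. This contradicts $s\equiv\pm1$.

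\textbf{Case 2.} $z$ acts as $-1$. First we show that a $3$-cycle has a fixed vector on every module of level $0$. Otherwise $t_it_{i+1}+t_{i+1}t_i=-1$ on this module. Then the $t_i$ satisfy the relations of the Clifford algebra of the root lattice $A_{s-1}$. The discriminant $s$ is nonzero, so this is a matrix algebra of degree $2^{(s-1)/2}$. For $0<i<s$, conjugation by $x^i$ on it has Brauer trace $\prod_{0<j<s}(1+\zeta^j)=1$, where $\zeta$ is a primitive $s$th root of unity. Thus $|\varphi(x^i)|=1$. As $2^{(s-1)/2}>s-1$, the element $x$ has a fixed vector, a contradiction.

Let $D$ have level $k\ge3$. A $3$-cycle on the last $k$ points therefore has a nonzero fixed space. This space is an $\hS_s$-module, so a $3$-cycle in $\hS_s$ has a fixed vector in it. Among the irreducible spin characters of the $r'$-group $\hS_6$, only $\langle4,2\rangle$ has a vector fixed by two disjoint $3$-cycles. By the branching rule, the following pairs $\mu,\mu'$ occur in $D$:
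$$(3),(2,1)\ \text{ if }k=3;\qquad(4),(3,1)\ \text{ if }k=4;\qquad(4,1),(3,2)\ \text{ if }k=5.$$

Put $\ell=(r-1)/2$. Define $[a]\in\mathbb Z^\ell$ to be $\pm$ the $j$th basis vector if $a\equiv\pm j\pmod r$ with $1\le j\le\ell$, and $[a]=0$ if $r\mid a$. For a strict partition put $c(\lambda)=\sum_i[\lambda_i]$. Removing an $r$-bar does not change $c(\lambda)$, so $c$ is constant on spin blocks \cite{Ols}. Adding an $s$-bar adds $[u]+[v]$ with $u+v=s$. By $(\dagger)$,
$$c(D)=c(\mu)+[u]+[v]=c(\mu')+[u']+[v'],\qquad u+v=u'+v'=s.$$
Since $r\ge7$, there is no cancellation in $c(\mu')-c(\mu)$. So the multiset $\{u,v,-u',-v'\}$ modulo $r$ is
$$\{-3,2,1,0\},\qquad\{-4,3,1,0\},\qquad\{-4,-1,3,2\}$$
for $k=3,4,5$ respectively. In each case $s$ is congruent to the sum of two of the entries. The last two lists give $s\equiv\pm1,\pm3$ or $\pm4$, and $s\equiv\pm1,\pm2$ or $\pm5$. Therefore $s\equiv\pm1$. This determines $\{u,v\}$, and so all modules of level $k$ have the same invariant $c_k$:
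$$(c_5,c_4,c_3)=\begin{cases}([4]+[2],\ [4]+[1],\ [3]+[1])&\text{if }s\equiv1,\\ ([3]+[1],\ [3],\ [2])&\text{if }s\equiv-1.\end{cases}$$

Lowering a part $b$ by one subtracts $d_b=[b]-[b-1]$ from $c$, and $d_b=d_{b'}$ exactly when $b'\equiv b$ or $1-b$. The steps from $c_5$ to $c_4$ and from $c_4$ to $c_3$ subtract $d_2$ and $d_4$ in the first case, and $d_1$ and $d_3$ in the second. In both cases the two lowered parts differ modulo $r$ by one of $\pm2,\pm3,\pm5$, so not by $0$ or $\pm1$. Hence the two steps can be made in either order.

For a spin module of $\hS_{s+5}$ and a vector $c$, restrict to $\hS_{s+4}$ and take the blocks with invariant $c$. Then restrict to $\hS_{s+3}$ and take the blocks with invariant $c_3$. Denote the resulting dimension by $f(c)$. Let $c_4'=c_5+c_3-c_4\ne c_4$. By the branching rule, the dimension contributed by a two-step path depends only on its endpoints. So $f(c_4)=f(c_4')$ for every ordinary character with invariant $c_5$, and hence for every Brauer character in these blocks. But a module $D$ of level $5$ has $f(c_4)=\dim D$ and $f(c_4')=0$, a contradiction.
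\end{proof}

\begin{prop}\label{alt}
Under $(*)$, the group $S$ is not alternating.
\end{prop}

\begin{proof}
Let $S=Alt_n$, and let $s$ be the least prime in $\sigma$. The interval $(n/2,n]$ contains the three or more primes of $\sigma$, so $s\ge7$ and $n\ge s+6$. Then $2$, $3$ and $5$ are adjacent to $s$, whence $r\ge7$. Now induce $W$ from the double cover of $Alt_n$ to $\hS_n$ and apply Lemma \ref{cycle}.
\end{proof}

\section{Groups of Lie type}\label{lie}

Throughout this section, $S$ is a simple group of Lie type over a field of order $q$ and characteristic $p$. We write $A_n^\varepsilon$ and $E_6^\varepsilon$ as in \cite{VV2}. The first lemma collects facts from \cite[Sections 3, 4 and 6]{VV1} and \cite[Proposition 2.7]{VV2}.

\begin{lem}\label{large}
Let $\rho$ be a coclique of $GK(S)$ with $|\rho|\ge4$.
\begin{itemize}
\item[\rm1.] If $p\in\rho$, then one of the following holds:
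\begin{itemize}
\item $S=A_2^\varepsilon(q)$ and $3\in\rho\setminus\{p\}$;
\item $S={}^2D_n(q)$, $n$ is even, and $\rho$ contains a prime of index $n-1$;
\item $S=E_6^\varepsilon(q)$ and $\rho$ contains a prime of index $8$;
\item $S=E_7(q)$ and $\rho$ contains a prime of index $9$ or $18$;
\item $S$ is $E_8(q)$, a Suzuki group or a Ree group.
\end{itemize}
\item[\rm2.] If $2\in\rho$ and $p$ is odd, then $S=E_8(q)$.
\item[\rm3.] If an odd prime $r\in\rho$ divides $|\Outdiag S|$, then $r=3$, $S$ is $A_2^\varepsilon(q)$ or $E_6^\varepsilon(q)$, and $9\nmid q-\varepsilon1$.
\end{itemize}
\end{lem}

\begin{lem}[{\cite[Theorem 1.1]{TZ}}]\label{TZ}
Let $Y$ be one of the simple groups ${}^2G_2(q)$, ${}^2F_4(q)$, $G_2(q)$, ${}^3D_4(q)$, and let $x\in Y$ have prime order $s\nmid q$. In every nontrivial irreducible representation of characteristic prime to $q$, the minimal polynomial of $x$ has degree $s$, except possibly when $Y={}^2F_4(8)$ and $s=109$.
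\end{lem}

One case is not covered by this result. For it we combine the vanishing of characters outside suitable Lusztig series, used in a similar way in \cite{TZ}, with a computation in a unipotent radical.

\begin{lem}\label{e8}
Let $S=E_8(q)$, let $s$ be a prime of index $20$, and let $r\ne p,s$ be a prime with $(q,r)\ne(2,5)$. An element $x$ of order $s$ has a nonzero fixed vector on every irreducible $S$-module $W$ over an algebraically closed field of characteristic $r$.
\end{lem}

\begin{proof}
We may assume that $W$ is faithful and that $x$ lies in a subgroup $Y=SU_5(q^2)$. This is the group of fixed points of the Frobenius map $F$ on a subsystem subgroup of type $A_4A_4$ \cite[Table 5.1]{LSS}. Let $P=U_PL$ be the stabilizer in $Y$ of an isotropic point, with unipotent radical $U_P$ and Levi factor $L$.

\textbf{Step 1.} \emph{Some $r'$-element of $Z(L)$ acts nontrivially on $C_W(U_P)$.}

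Use an $F$-stable maximal torus in an $F$-stable Borel subgroup of $A_4A_4$. Write the roots of the two factors as $e_i-e_j$ and $e_i'-e_j'$. The highest roots $\theta=e_1-e_5$ and $\theta'=e_1'-e_5'$ are interchanged by $F$. Give a root $\alpha$ the degree $(\alpha,\theta+\theta')$. The roots of positive degree define the unipotent radical $U$ of a parabolic subgroup of $S$ of type $D_7$. Those of degree $2$ define a central subgroup $U_2$ of $U$, which is the natural $14$-dimensional orthogonal module for the Levi factor. We have $U_P=U\cap Y$, and $Z(U_P)=U_2\cap Y$ is the nondegenerate plane given by $\theta$ and $\theta'$.

The other twelve roots of degree $2$ form four triples permuted cyclically by $F$. With suitable labelling, one triple is $\{e_1+e_1'+e_j'\mid j=2,3,4\}$. The twelve roots of degree $1$ in $A_4A_4$ also form four triples permuted cyclically by $F$, and one of these is $\{e_1-e_i\mid i=2,3,4\}$.

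Some nontrivial character of $U_2$ occurs in $W$. The Levi factor is transitive on the nonzero vectors of each norm, and a nondegenerate $12$-space has nonzero vectors of every norm. So a nontrivial character $\psi$ that is trivial on $Z(U_P)$ occurs. Write $\psi=\psi_0\circ f$, where $f$ is an $\mathbb F_q$-linear form and $\psi_0$ is a fixed nontrivial character of $\mathbb F_q$.

Let $u\in U_P\setminus Z(U_P)$. As $f$ and $u$ are $F$-invariant, $f$ has a nonzero coordinate at some $\delta=e_1+e_1'+e_j'$, and $u$ has one at some $\beta=e_1-e_i$. The root $\gamma=\delta-\beta=e_i+e_1'+e_j'$ has degree $1$, and $\beta$ is the only root of degree $1$ in $A_4A_4$ whose sum with $\gamma$ is a root. Hence the linear form $v\mapsto f([u,v])$ on $U/U_2$ has a nonzero coordinate at $\gamma$. So $\psi([u,U])\ne1$ for all such $u$.

It follows that the characters $u\mapsto\psi([u,v])$, for $v\in U$, exhaust the dual of $U_P/Z(U_P)$. Thus $U$ permutes transitively the eigenspaces of $U_P/Z(U_P)$ in the $\psi$-eigenspace $W_\psi$, and every character occurs. In particular, $C_{W_\psi}(U_P)\ne0$.

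The twelve roots of degree $2$ other than $\theta,\theta'$ generate the sublattice of type $D_7$ orthogonal to $\theta-\theta'$. So the elements of the torus on which they all vanish form a one-dimensional subtorus with $q+1$ rational points. Since $|Z(L)|=q^4-1$, the group induced by $Z(L)$ on these root spaces has order divisible by $(q-1)(q^2+1)$. This number is not a power of $r$. Choose an $r'$-element $y\in Z(L)$ acting nontrivially. It acts on the four triples by four Galois conjugate scalars, all different from $1$, so it moves $\psi$. Hence $y$ moves $C_{W_\psi}(U_P)$, which proves Step 1.

\textbf{Step 2.} Choose a composition factor $D$ of $W|_Y$ such that $y$ is nontrivial on $C_D(U_P)$. Recall that the unions $\mathcal E_r(Y,g)$ of Lusztig series, for semisimple $r'$-elements $g\in Y^*=PGU_5(q^2)$, are unions of $r$-blocks \cite{BM} and are compatible with Harish-Chandra restriction. The $r'$-elements of $Z(L)$ act trivially on the modules in $\mathcal E_r(L,1)$. So $D$ belongs to $\mathcal E_r(Y,g)$ for some $g\ne1$ in the dual Levi subgroup $L^*$.

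The nontrivial powers of $x$ are regular elements of a maximal torus $T$ of order $(q^{10}+1)/(q^2+1)$. An irreducible character vanishes on them unless its semisimple label is conjugate into $T^*$. Since $5$ is prime, every nontrivial element of $T^*$ is irreducible on the natural module, and so is not conjugate into $L^*$. The label of any character in $\mathcal E_r(Y,g)$ has $g$ as a power. Hence all these characters, and with them the Brauer character of $D$, vanish on $\langle x\rangle\setminus\{1\}$. Thus $C_D(x)\ne0$.
\end{proof}

\begin{prop}\label{lietype}
Assume $(*)$ with $S$ of Lie type. Then $S={}^2B_2(q)$, $r=2$ and $|\sigma|=3$.
\end{prop}

\begin{proof}
If $p\in\sigma$, then $S=A_1(p)$ and $\sigma$ contains a divisor $s$ of $p-1$. Then $s\to p$, against \eqref{arrow}. So $p\notin\sigma$.

Let $S={}^2B_2(q)$. By \cite{VV2}, $|\sigma|=3$ and some $s\in\sigma$ divides $q-1$. This $s$ is not a Fermat prime and $s\to2$, so $r=2$. From now on assume that $S$ is not a Suzuki group.

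\textbf{Case 1.} $r=p$. Then $Z(X)$ is a $p'$-group, so $W$ is a module for the simply connected version of $S$. Apply Lemma \ref{large}(1) to $\sigma\cup\{p\}$. The group $A_2^\varepsilon(q)$ is excluded because its Sylow $3$-subgroups are not cyclic in the case at hand. Every element of a Ree group has eigenvalue $1$ on $W$ by \cite{GT}.

In the other cases all roots have the same length. By Lemma \ref{premet} and Steinberg's tensor product theorem, a semisimple element with eigenvalue $1$ on every minuscule module has eigenvalue $1$ on $W$. There are no minuscule modules for $E_8$. For ${}^2D_n$, an element of prime order with index $n-1$ lies in $SL_{n-1}(q)$, which fixes vectors in the natural and both half-spin modules. For $E_6^\varepsilon$, an element of prime order with index $8$ lies in $F_4(q)$, which fixes vectors in both $27$-dimensional modules. For $E_7$, an element of prime order with index $9$ or $18$ lies in a subgroup of type $E_6$, which fixes a vector in the $56$-dimensional module. Each case contradicts $(*)$.

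\textbf{Case 2.} $r\ne p$. The Ree groups have trivial Schur multiplier and are excluded by Lemma \ref{TZ}. For the other groups, the primes in $\sigma$ have distinct simple indices.

Call an index \emph{parabolic} if the primes of this index divide the order of a proper parabolic subgroup $P$. Since $C_P(O_p(P))\le O_p(P)$, such a prime $s$ satisfies $s\to p$, unless $p=2$ and $s$ is a Fermat prime. By \eqref{arrow}, the index of every prime in $\sigma$ is therefore non-parabolic or a power of $2$.

A classical group has only one non-parabolic simple index. It is $n$ for $A_{n-1}$, twice the odd one of $n-1$ and $n$ for ${}^2A_{n-1}$, $2n$ for $B_n$, $C_n$ and ${}^2D_n$, and $2n-2$ for $D_n$. Now \eqref{pow2} gives $|\sigma|\le2$.

The groups $G_2(q)$, ${}^3D_4(q)$ and $F_4(q)$ have at most two simple indices. The remaining groups are listed in Table \ref{texc}.

\begin{tab}\label{texc}{\bf Simple indices of exceptional groups}
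\begin{center}\small
\begin{tabular}{|c|l|l|}\hline
$S$&Parabolic&Non-parabolic\\ \hline
$E_6(q)$&$5,8$&$9,12$\\
${}^2E_6(q)$&$8,10$&$12,18$\\
$E_7(q)$&$5,7,8,9,10,12$&$14,18$\\
$E_8(q)$&$7,9,14,18$&$15,20,24,30$\\ \hline
\end{tabular}
\end{center}
\end{tab}

For $E_6^\varepsilon(q)$, the index $12$ is excluded by Lemma \ref{TZ} applied to the subgroup ${}^3D_4(q)$, which lifts to $X$. For $E_7(q)$, the index $8$ is excluded by \eqref{arrow}: the parabolic subgroup of type $E_6$ has abelian unipotent radical, and $Z(X)=1$ when $p=2$. For $E_8(q)$, the index $24$ is excluded by Lemma \ref{TZ} applied to the subgroup ${}^3D_4(q^2)$ \cite[Table 5.1]{LSS}. The index $20$ is excluded by Lemma \ref{e8}, since for $q=2$ the prime $5$ is adjacent to the prime of index $20$. In every case at most two indices remain, a contradiction.
\end{proof}

\section{Cocliques for arbitrary finite groups}

\begin{proof}[Proof of Theorem \ref{t1}]
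We first show that the conditions are sufficient, using Proposition \ref{reduction}. Case (a) is immediate. In case (c), $r$ does not divide $|\Out S|$, so condition (i) of the proposition is vacuous and (ii) is assumed. In case (b), condition (ii) is vacuous. An element $y\in\oG\setminus S$ of order $r$ is then conjugate to an element of a coset $\alpha^iS$, because the Sylow $r$-subgroups of $\oG/S$ are cyclic. By \cite[Proposition 4.9.1(d)]{GLS}, such an element is conjugate to $\alpha^i$ by an inner-diagonal automorphism. So $|C_S(y)|=|C_S(\alpha)|$, and (i) holds.

Now let $\rho$ be a coclique, and take $K$ and $S$ from Proposition \ref{reduction}. If (a) fails, let $r$ and $\sigma$ be as in that proposition, so that $|\sigma|\ge3$.

\textbf{Case 1.} $r$ divides $|K|$. Let $V$ be a chief $r$-factor of $G$ below $K$. For $s\in\sigma$, a Sylow $s$-subgroup of $G$ is isomorphic to one of $S$ and acts on $V$ without fixed points. So it is cyclic or generalized quaternion. By the theorems of Burnside and Brauer--Suzuki, $s$ is odd and the Sylow subgroup is cyclic.

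Let $H$ be the preimage of $S$ in $G$, and let $X_0$ be minimal subject to $X_0K=H$. Then $X_0$ is perfect, and $X_0\cap K$ lies in its Frattini subgroup and so is nilpotent. Extend the scalars of $V$ to an algebraically closed field and take a composition factor $W$ for $X_0$. The kernel of $X_0$ on $W$ has order prime to $\sigma$, so it lies in $K$. Let $X$ and $N$ be the images of $X_0$ and $X_0\cap K$ in $GL(W)$. Then $X/N\simeq S$, and $N$ is a nilpotent $r'$-group.

By Lemma \ref{fermat}, some $s\in\sigma$ is not a Fermat prime. By Lemma \ref{HH}, an element of order $s$ centralizes every Sylow subgroup of $N$. Hence the normal subgroup $C_X(N)$ covers $S$, and it equals $X$ by the minimality of $X_0$. Thus $X$ is quasisimple and $(*)$ holds. Propositions \ref{spor}, \ref{alt} and \ref{lietype} give (c).

\textbf{Case 2.} $r$ does not divide $|K|$, so it divides $|\oG/S|$. Note that if $r\in\pi(S)$, then all of $\rho$ is a coclique of $GK(S)$.

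Suppose $S$ is alternating, sporadic or the Tits group. Then $r=2$ and $t(2,S)\ge4$. This excludes $Alt_n$, in which $2$ is adjacent to all odd primes up to $n-4$. By \cite{Atlas}, $S$ is $M_{22}$, $O'N$ or $Fi_{24}'$, and $\sigma$ contains $5$, $11$ or $17$ respectively. But $\oG=S.2$ has an element of order $10$, $22$ or $34$ respectively. So $S$ is of Lie type.

Suppose $r$ divides $|\Outdiag S|$. By Lemma \ref{large}(2) and (3), $r=3$, $S$ is $A_2^\varepsilon(q)$ or $E_6^\varepsilon(q)$, and $q$ is not a cube. Then $\Outdiag S$ is the Sylow $3$-subgroup of $\Out S$, so $\oG/S$ contains a diagonal automorphism of order $3$. By \cite[Theorem 2(i)]{GV}, the prime $3$ is then adjacent to all other vertices of $GK(\oG)$, a contradiction.

So $r\nmid|\Outdiag S|$. Write $\Out S=\Outdiag S\rtimes\Phi\Gamma$ as in \cite[Theorem 2.5.12]{GLS}. After conjugating $\oG$, we may assume that it contains a subgroup $R\le\Phi\Gamma$ that maps isomorphically onto a Sylow $r$-subgroup of $\oG/S$.

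Suppose $R$ contains a graph automorphism $\gamma$ of order $r$. If $r=3$, then $S$ is $D_4(q)$ or ${}^3D_4(q)$, and $t(S)\le3$. So $r=2$. By Lemma \ref{large}, $p=2$ and $S$ is $A_2^\varepsilon(q)$, ${}^2D_n(q)$ or $E_6^\varepsilon(q)$. The centralizer $C_S(\gamma)$ contains $A_1(q)$, $B_{n-1}(q)$ or $F_4(q)$ respectively. Its order is thus divisible by the prime of $\sigma$ named in Lemma \ref{large}(1), against Proposition \ref{reduction}(i).

Therefore $R$ contains no graph automorphism of order $r$. Then $R$ is cyclic, and its elements of order $r$ are field or graph-field automorphisms. Proposition \ref{reduction}(i) now gives (b).
\end{proof}

The Corollary follows, since the solvable radical of $G$ lies in $K$.

It remains to describe the sets $\Theta(S,\pi)$. By \cite[Theorem D]{LMMVZ}, the graph obtained from $GK(S)$ by identifying vertices with the same closed neighbourhood is split. In other words, there is a partition
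$$\pi(S)=\xi\sqcup X_1\sqcup\dots\sqcup X_k$$
in which $\xi$ is a clique, the primes in each $X_i$ have the same closed neighbourhood, and no edge joins different sets $X_i$. Such partitions are given in \cite{LMMVZ} and already appear in the proofs of \cite{VV2}.

Fix $\pi\subseteq\pi(S)$ and put $I=\{i\mid X_i\cap\pi\ne\varnothing\}$. For $u\in\xi\cap\pi$, let $I(u)$ be the set of $i\in I$ such that $u$ is adjacent to the primes in $X_i$. A \emph{transversal} of $J\subseteq I$ is a set consisting of one prime from each $X_i\cap\pi$ with $i\in J$.

\begin{prop}\label{induced}
Let $S$ be a nonabelian simple group and $\pi\subseteq\pi(S)$.
\begin{itemize}
\item[\rm1.] If $I(u)=\varnothing$ for some $u\in\xi\cap\pi$, then $t(S,\pi)=|I|+1$. In this case $\Theta(S,\pi)$ consists of the sets $\chi\cup\{u\}$, where $I(u)=\varnothing$ and $\chi$ is a transversal of $I$.
\item[\rm2.] Otherwise $t(S,\pi)=|I|$. In this case $\Theta(S,\pi)$ consists of the transversals of $I$ and the sets $\chi\cup\{u\}$, where $|I(u)|=1$ and $\chi$ is a transversal of $I\setminus I(u)$.
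\end{itemize}
\end{prop}

\begin{proof}
A coclique contains at most one prime from $\xi$ and at most one from each $X_i$. So the cocliques in $\pi$ are the transversals of subsets of $I$, and the sets $\chi\cup\{u\}$ with $u\in\xi\cap\pi$ and $\chi$ a transversal of a subset of $I\setminus I(u)$. Comparing sizes gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
The proof of sufficiency in Theorem \ref{t1} does not use the size of $\rho$. So every coclique of $GK(S)$ inside $\pi^0(K)$ is a coclique of $GK(G)$, and so is the union of $\{r\}$ with a coclique inside $\pi^r(K)$ for admissible $r$.

Conversely, the hypothesis rules out case (c) of Theorem \ref{t1} for a coclique of size $t(G)$. Such a coclique therefore has one of these two forms. As it has maximal size, its part in $\pi^0(K)$, respectively $\pi^r(K)$, is a largest coclique of $GK(S)$ in that set.
\end{proof}

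\textsl{Remark.} The second term in the formula for $t(G)$ is needed. Let $r$ be a prime not dividing $|E_8(2)|$, and let $G$ be the extension of $S=E_8(2^r)$ by a field automorphism of order $r$. Then $r\nmid|S|$. For each of the twelve indices $i$ in a largest coclique of $GK(S)$ \cite[Table 4]{VV2}, a primitive prime divisor of $2^{ri}-1$ has index $i$ and does not divide $|E_8(2)|$. Hence $t(G)=13$, while $t(S)=12$.

\end{document}
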